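\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Rounding of First-Order Transitions in Aperiodic Potts Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deterministic aperiodic modulations of the couplings, however weak,
can remove the latent heat of the Potts and random-cluster models, for every $q\ge1$
and in every dimension. For almost periodic couplings we establish the Imry--Ma
criterion: if the fluctuations in a box are not bounded by a multiple of its surface,
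then for almost every choice of the Fourier phases the pressure is differentiable at
all temperatures. For rationally independent frequencies and summable amplitudes
this holds for every choice of phases. The same conclusion holds for a sawtooth
layering with any irrational frequency. For two couplings arranged in layers by
thresholding an arbitrary ergodic sequence, we show that at almost every temperature
no threshold gives a latent heat.
\end{abstract}

\section{Introduction}

The ferromagnetic $q$-state Potts model on $\Z^d$, $d\ge2$, has a first-order
transition when $q$ is large \cite{KS}, and for all $q>4$ when $d=2$ \cite{DGHMT}.
According to Imry and Ma \cite{IM} and Imry and Wortis \cite{IW}, an inhomogeneity
should destroy such a transition if its fluctuations in a large box outweigh the
surface of the box. For independent disorder in two dimensions this was proved by
Aizenman and Wehr \cite{AW}; see \cite{AGL} for quantum systems and \cite{DHP} for
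quantitative versions. These proofs rely on local randomness: the couplings can be
resampled one at a time.

The heuristic itself does not need randomness, and Luck \cite{Luck} proposed to
classify deterministic aperiodic modulations by the growth of their fluctuations.
Berche, Chatelain and Berche \cite{BCB,CBB} found numerically that layered
modulations whose fluctuations grow only logarithmically make the transition of the
planar eight-state model second order; see \cite{TI,GB} for later work. The rigorous
result known to us goes in the opposite direction. Koukiou, Petritis and Zahradn\'ik
\cite{KPZ} showed that low-temperature phase diagrams of Pirogov--Sinai type survive
small, smooth, Diophantine quasiperiodic perturbations. We are not aware of a
published proof that large deterministic fluctuations remove the latent heat. This
paper gives such a proof for three classes of modulations.

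Fix $d\ge2$ and a real number $q\ge1$. Given $K\in(0,\infty)^{\Z^d}$, each of the
$d$ edges $e=\{x,x+\mathbf e_i\}$ carries the coupling $K_e:=K_x$. For a finite
$\Lambda\subset\Z^d$, let $E_\Lambda$ be the set of these edges with $x\in\Lambda$.
For $\xi\in\{0,1\}$, extend $\omega\in\{0,1\}^{E_\Lambda}$ by the value $\xi$ on all
other edges, and let $\mathcal N^\xi(\omega)$ be the number of open clusters that
contain an endpoint of an edge of $E_\Lambda$. The free ($\xi=0$) and wired ($\xi=1$)
partition functions are
\[
Z^\xi_\Lambda(K)=\sum_{\omega\in\{0,1\}^{E_\Lambda}}
q^{\mathcal N^\xi(\omega)}\prod_{e\in E_\Lambda}(\ee^{K_e}-1)^{\omega_e}.
\]
We write $\phi^\xi_{\Lambda,K}$ for the corresponding random-cluster measures and
$\phi^\xi_K$ for their limits as $\Lambda\uparrow\Z^d$. For integer $q\ge2$,
$Z^0_\Lambda$ is the partition function of the $q$-state Potts model.

We take $K=\beta J$, where $J\in[J_-,J_+]^{\Z^d}$ and $0<J_-<J_+<\infty$. Let
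$\Lambda_L=[1,L]^d$. We say that $J$ has \emph{statistics} $\mu$ if
$L^{-d}\sum_{x\in\Lambda_L}\delta_{J_{\cdot+x}}$ converges weakly to $\mu$. In this
case the pressure
\[
P(\beta)=\lim_{L\to\infty}L^{-d}\log Z^0_{\Lambda_L}(\beta J),\qquad\beta>0,
\]
exists, is convex and depends only on $\mu$. The \emph{latent heat} is
\[
\ell_\mu(\beta):=P'(\beta+)-P'(\beta-).
\]
It vanishes if and only if $\phi^0_{\beta J'}=\phi^1_{\beta J'}$ for $\mu$-a.e.\ $J'$,
that is, if and only if the disordered and ordered phases do not coexist. These facts
are proved in Lemma \ref{L2}.

Let $k_1,k_2,\dots$ be distinct non-zero points of $(-\pi,\pi]^d$, and let $a_j>0$
with $\sum_ja_j^2<\infty$. Let $\Pp$ be the Haar measure on
$\Theta=(\R/2\pi\Z)^\N$. For $\theta\in\Theta$ put
\begin{equation}\label{J}
w_x(\theta)=\sum_{j\ge1}a_j\cos(k_j\cdot x+\theta_j),\qquad
J_x(\theta)=f(w_x(\theta)).
\end{equation}
The series converge $\Pp$-a.s. Here $f\in C^1(\R)$, both $f$ and $f'$ are bounded,
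$\inf f>0$ and $f'>0$. When $\sum_ja_j<\infty$, this includes $J_x=1+\lambda w_x$ for
$0<\lambda<1/\sum_ja_j$. The mean square fluctuation in a box,
\[
V(L):=\E\Big(\sum_{x\in\Lambda_L}w_x\Big)^2
=\frac12\sum_{j\ge1}a_j^2\Big|\sum_{x\in\Lambda_L}\ee^{\ii k_j\cdot x}\Big|^2,
\]
depends only on the frequencies and the amplitudes. The Imry--Ma condition reads as
follows.

\paragraph{(IM)} $\displaystyle\sup_{L\ge1}\frac{\sqrt{V(L)}}{L^{d-1}}=\infty.$

\begin{thm}\label{T1}
Assume {\bf(IM)}, and let $J(\theta)$ be given by \eqref{J}.
\begin{enumerate}
\item[$(1)$] For $\Pp$-a.e.\ $\theta$, the pressure of $J(\theta)$ exists and is
continuously differentiable on $(0,\infty)$.
\item[$(2)$] Suppose moreover that $\sum_ja_j<\infty$ and that no non-trivial finite
integer combination of the $k_j$ lies in $2\pi\Z^d$. Then the same is true for every
$\theta$.
\end{enumerate}
\end{thm}

The null set in (1) does not depend on $\beta$. This matters because the transition
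point may depend on $\theta$, so that an almost sure statement at each fixed $\beta$
would not exclude a first-order transition. No arithmetic condition is imposed in
(1), so quasiperiodic and limit-periodic couplings are included. No rate of
divergence is required in {\bf(IM)}. For layered couplings the condition just says
that the mean square fluctuations of the sequence of layers are unbounded, which
covers logarithmic growth.

The next two results concern discontinuous layered modulations. They involve no
genericity assumption on the Fourier phases. We write $\{t\}$ for the fractional part
of $t$.

\begin{thm}\label{T2}
Let $\alpha$ be irrational, let $t\in\R$, and let $f\in C^1([0,1])$ satisfy $f>0$
everywhere and $f'>0$ almost everywhere. Then the pressure of
$J_x=f(\{\alpha x_1+t\})$ is continuously differentiable on $(0,\infty)$.
\end{thm}

For instance, when $d=2$ and $q>4$, the couplings
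$J_x=1+\lambda\{x_1(1+\sqrt5)/2\}$ give a positive latent heat for $\lambda=0$ and
none for any $\lambda>0$.

\begin{thm}\label{T3}
Let $(u_n)_{n\in\Z}$ be any stationary ergodic real sequence. For $b\in\R$ let
$\mu_b$ be the law of the couplings
\[
J^b_x=J_+\ \text{ if }u_{x_1}\le b,\qquad J^b_x=J_-\ \text{ otherwise}.
\]
Then for Lebesgue-a.e.\ $\beta>0$ we have $\ell_{\mu_b}(\beta)=0$ for all $b\in\R$.
If the law of $u_0$ has no atoms, then for such $\beta$ the energy $P'(\beta)$ is a
continuous function of $b$.
\end{thm}

Thus a transition driven by the concentration of strong layers has no energy jump at
almost any temperature, however evenly the layers are spread. One may take, for
example, $u_n=\{n\alpha+t\}$ with $t$ uniform. This is a thermodynamic counterpart of
the fact that no sequence has bounded discrepancy for all intervals
\cite{Roth,Schmidt}.

We state plainly what is not proved. The two-valued paper-folding and three-folding
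sequences simulated in \cite{BCB,CBB} have particular Fourier phases, and the
vanishing of their latent heat remains open. Theorem \ref{T1} applies to almost every
sequence with the paper-folding amplitudes (Section \ref{S4}). We do not prove a
converse of Theorem \ref{T1}. Our results concern the latent heat and phase
coexistence, and make no claim on the continuity of the spontaneous magnetization.

Two ingredients come from earlier work. Playing a surface bound on a difference of
free energies against a lower bound on its fluctuations is the strategy of \cite{AW},
and bounding fluctuations from below by first-order projections is in the spirit of
\cite{WA}. In Section \ref{S3} we use the test functions of Roth \cite{Roth}, which
are known to work for weighted point sets as well \cite{Chen}. The new point is to
obtain the fluctuations from global deformations of the couplings, along which the
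temperature follows the transition point.

Theorem \ref{T1} is proved in Section \ref{S2}, and Theorems \ref{T2} and \ref{T3} in
Section \ref{S3}. Section \ref{S4} contains examples.

\section{Proof of Theorem \ref{T1}}\label{S2}

We first describe the argument. A change of one phase $\theta_j$ alters the couplings
on the whole lattice and may move the transition point. We therefore make $\beta$ a
function of $\theta$, and expand the difference between the wired and free free
energies in the characters $\ee^{\ii\theta_j}$. A Clausius--Clapeyron relation shows
that the motion of $\beta$ contributes little when $j$ is large. If the phases
coexist, Bessel's inequality then bounds $V(L)$ by a multiple of the squared surface.

Let $\partial\Lambda$ be the set of edges with exactly one endpoint in $\Lambda$, and
let $\Gamma_R=[-R,R]^d$. For $x\in\Lambda$ put
\[
D_\Lambda=\log Z^1_\Lambda-\log Z^0_\Lambda,\qquad
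m^\xi_{\Lambda,x}=\frac{\partial\log Z^\xi_\Lambda}{\partial K_x},\qquad
\Delta_{\Lambda,x}=m^1_{\Lambda,x}-m^0_{\Lambda,x}
=\frac{\partial D_\Lambda}{\partial K_x}.
\]
These are smooth functions of $(K_y)_{y\in\Lambda}$, covariant under translations.
The first two lemmas collect standard facts.

\begin{lem}\label{L1}
$(1)$ $-|\partial\Lambda|\log q\le D_\Lambda\le0$.

$(2)$ Each $m^\xi_{\Lambda,x}$ is non-decreasing in $K$, and for
$x\in\Lambda\subset\Lambda'$,
\[
0\le m^0_{\Lambda,x}\le m^0_{\Lambda',x}\le m^1_{\Lambda',x}\le m^1_{\Lambda,x}\le d.
\]
Hence, as $\Lambda\uparrow\Z^d$, $m^\xi_{\Lambda,x}$ has a limit $m^\xi_x$, and
$\Delta_{\Lambda,x}$ decreases to $\Delta_x:=m^1_x-m^0_x\ge0$.

$(3)$ $\phi^0_K=\phi^1_K$ if and only if $\Delta_x(K)=0$ for all $x$.
\end{lem}

\begin{proof}
If a vertex $y$ is incident both to an edge in $E_\Lambda$ and to an edge outside it,
then $\{y-\mathbf e_i,y\}\in\partial\Lambda$ for some $i$. So
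$0\le\mathcal N^0-\mathcal N^1\le|\partial\Lambda|$, which gives (1). Differentiating,
and then conditioning on all edges but one, we get
\[
m^\xi_{\Lambda,x}
=\sum_{i=1}^d\frac{\phi^\xi_{\Lambda,K}(\omega_{\{x,x+\mathbf e_i\}}=1)}{1-\ee^{-K_x}}
=\sum_{i=1}^d\Big[\frac1q+\Big(1-\frac1q\Big)
\phi^\xi_{\Lambda,K}(x\leftrightarrow x+\mathbf e_i)\Big],
\]
where the connection refers to the extended configuration. As $q\ge1$, the measures
$\phi^\xi_{\Lambda,K}$ are stochastically increasing in $K$, and
$\phi^0_{\Lambda,K}\le\phi^0_{\Lambda',K}\le\phi^1_{\Lambda',K}\le\phi^1_{\Lambda,K}$;
see \cite[Chapters 3 and 4]{G}, whose proofs allow edge-dependent parameters. The
second expression now gives (2). The first gives (3), since two stochastically ordered
measures with the same one-edge marginals coincide.
\end{proof}

For a stationary law $\mu$ on $[J_-,J_+]^{\Z^d}$ let
\[
M^\xi_\mu(\beta)=\int m^\xi_0(\beta J)\,\mu(\mathrm dJ),\qquad
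U^\xi_\mu(\beta)=\int J_0\,m^\xi_0(\beta J)\,\mu(\mathrm dJ).
\]

\begin{lem}\label{L2}
$(1)$ $M^1_\mu(\beta')\le M^0_\mu(\beta)$ whenever $\beta'<\beta$.

$(2)$ If $J$ has statistics $\mu$, then $P$ exists and is convex, with
$P'(\beta-)=U^0_\mu(\beta)$ and $P'(\beta+)=U^1_\mu(\beta)$. In particular,
\begin{equation}\label{heat}
\ell_\mu(\beta)=\int J_0\,\Delta_0(\beta J)\,\mu(\mathrm dJ).
\end{equation}
This vanishes if and only if $M^0_\mu(\beta)=M^1_\mu(\beta)$, and if and only if
$\phi^0_{\beta J'}=\phi^1_{\beta J'}$ for $\mu$-a.e.\ $J'$.
\end{lem}

\begin{proof}
By Lemma \ref{L1},
\[
\int_{\beta'}^\beta\sum_{x\in\Lambda}J_x\Delta_x(tJ)\dd t
\le D_\Lambda(\beta J)-D_\Lambda(\beta'J)\le|\partial\Lambda|\log q.
\]
Integrate with respect to $\mu$, take $\Lambda=\Lambda_L$, divide by $L^d$ and let
$L\to\infty$. We find that $U^0_\mu(t)=U^1_\mu(t)$, and so $M^0_\mu(t)=M^1_\mu(t)$,
for a.e.\ $t$. Since $M^0_\mu$ and $M^1_\mu$ are non-decreasing, (1) follows.

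Let $P_L(\beta)=L^{-d}\log Z^0_{\Lambda_L}(\beta J)$. Then $P_L(0+)\to\log q$ and
$P_L'(\beta)=L^{-d}\sum_{x\in\Lambda_L}J_xm^0_{\Lambda_L,x}(\beta J)$. If
$x+\Gamma_R\subset\Lambda_L$, then $m^0_{\Lambda_L,x}$ lies between the continuous
local functions $m^0_{x+\Gamma_R,x}$ and $m^1_{x+\Gamma_R,x}$. Letting $L\to\infty$
and then $R\to\infty$, we see that all limit points of $P_L'(\beta)$ lie in
$[U^0_\mu(\beta),U^1_\mu(\beta)]$. By dominated convergence,
\[
P(\beta)=\log q+\int_0^\beta U^0_\mu(t)\dd t=\log q+\int_0^\beta U^1_\mu(t)\dd t.
\]
The function $U^0_\mu$ is an increasing limit of continuous non-decreasing functions,
so it is non-decreasing and left-continuous. Likewise $U^1_\mu$ is right-continuous.
This identifies the one-sided derivatives. The last assertion follows from
stationarity and Lemma \ref{L1}(3).
\end{proof}

We now turn to the couplings \eqref{J}. Let $\tau_x\theta=(\theta_j+k_j\cdot x)_j$, so
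that $J_{\cdot+x}(\theta)=J(\tau_x\theta)$. Let $G$ be the closure of the subgroup
$\{\tau_x0:x\in\Z^d\}$ of $\Theta$, with Haar probability measure $\mathrm dg$, and
write
\[
\av F(\theta)=\int_GF(\theta+g)\dd g.
\]
For bounded measurable $F$, the ergodic theorem gives
$L^{-d}\sum_{x\in\Lambda_L}F\circ\tau_x\to\av F$ almost surely and in $L^1(\Pp)$.

Let $\Theta_0$ be the set where all the series in \eqref{J} converge, and let
$\Theta_1$ be the set of $\theta$ such that $\theta+g\in\Theta_0$ for a.e.\ $g\in G$.
Both sets have full measure and are stable under the $\tau_x$ and under changes of one
coordinate. Moreover, $\Theta_1$ is $G$-invariant. For $\theta\in\Theta_1$ let
$\mu_\theta$ be the law of $J(\theta+g)$ under $\mathrm dg$. It is stationary, and
$J(\theta)$ has statistics $\mu_\theta$ for a.e.\ $\theta$.

Fix $r\in\R$ and $\beta_1>1$. For $\theta\in\Theta_1$ let $B(\theta)$ be the number
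\begin{equation}\label{B}
\inf\{\beta>0:\ M^1_{\mu_\theta}(\beta)>r\}\in[0,\infty]
\end{equation}
truncated to the interval $[1/\beta_1,\beta_1]$. The function $B$ is measurable and
$G$-invariant. A change of $\theta_j$ by $t$ changes every $\log J_x(\theta+g)$ by at
most $a_j|t|\sup(f'/f)$. By the monotonicity in Lemma \ref{L1}(2), it changes $\log B$
by at most the same amount. So the derivative $\partial_jB$ with respect to $\theta_j$
exists a.e., and $|\partial_jB|\le\beta_1a_j\sup(f'/f)$. We set it equal to $0$ where
it does not exist. It is then $G$-invariant too.

In the rest of this section $D_\Lambda$, $\Delta_{\Lambda,x}$ and $\Delta_x$ are
evaluated at
\[
K(\theta):=B(\theta)J(\theta),
\]
and regarded as functions of $\theta$. Put
\[
X=Bf'(w_0)\Delta_0,\qquad
Y_j=a_j^{-1}(\partial_jB)J_0-Bf'(w_0)\sin\theta_j .
\]
Then $X$ is bounded and non-negative, and $|Y_j|\le C_1$ with $C_1$ independent of
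$j$. The function $D_\Lambda$ is Lipschitz in $\theta_j$, and
$\partial_jK_x=a_jY_j\circ\tau_x$ a.e. Hence
\begin{equation}\label{dD}
\partial_jD_\Lambda=a_j\sum_{x\in\Lambda}(Y_j\Delta_{\Lambda-x,0})\circ\tau_x
\qquad\text{a.e.}
\end{equation}
For finite $\Lambda\ni0$ define
\[
c_j(\Lambda)=\E[\ee^{-\ii\theta_j}Y_j\Delta_{\Lambda,0}],\qquad
c_j=\E[\ee^{-\ii\theta_j}Y_j\Delta_0],\qquad
\eta(\Lambda)=\E[\Delta_{\Lambda,0}-\Delta_0].
\]
By Lemma \ref{L1}(2), $\eta(\Lambda)\in[0,d]$ decreases to $0$ as
$\Lambda\uparrow\Z^d$, and for $\Lambda\subset\Lambda'$,
\begin{equation}\label{ceta}
|c_j(\Lambda)-c_j|\le C_1\eta(\Lambda),\qquad
|c_j(\Lambda)-c_j(\Lambda')|\le C_1\big(\eta(\Lambda)-\eta(\Lambda')\big).
\end{equation}
Integration by parts in $\theta_j$, \eqref{dD} and the invariance of $\Pp$ under
$\tau_x$ give
\begin{equation}\label{coef}
\ii\,\E[\ee^{-\ii\theta_j}D_\Lambda]=\E[\ee^{-\ii\theta_j}\partial_jD_\Lambda]
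=a_j\sum_{x\in\Lambda}\ee^{\ii k_j\cdot x}c_j(\Lambda-x).
\end{equation}

\begin{lem}\label{L3}
$\lim_{j\to\infty}|c_j|=\frac12\E X$.
\end{lem}

\begin{proof}
We have $L^{-d}\sum_{x\in\Lambda_L}\eta(\Lambda_L-x)\to0$. So \eqref{dD} and the
ergodic theorem show that $L^{-d}\partial_jD_{\Lambda_L}\to a_j\av{Y_j\Delta_0}$ in
$L^1(\Pp)$. For every character $\chi$ of $\Theta$, Lemma \ref{L1}(1) gives
\[
L^{-d}\,\E[\chi\,\partial_jD_{\Lambda_L}]
=-L^{-d}\,\E[D_{\Lambda_L}\partial_j\chi]\longrightarrow0.
\]
Thus all Fourier coefficients of $\av{Y_j\Delta_0}$ vanish. As $\partial_jB$ is
$G$-invariant, we obtain the Clausius--Clapeyron relation
\begin{equation}\label{CC}
a_j^{-1}(\partial_jB)\,\av{J_0\Delta_0}=\av{X\sin\theta_j}\qquad\text{a.s.}
\end{equation}
Since $\ee^{-\ii t}\sin t=(1-\ee^{-2\ii t})/(2\ii)$,
\[
c_j=\E\big[\ee^{-\ii\theta_j}a_j^{-1}(\partial_jB)J_0\Delta_0\big]
-\frac1{2\ii}\E X+\frac1{2\ii}\E[\ee^{-2\ii\theta_j}X].
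\]
The last term tends to $0$ by Bessel's inequality in $L^2(\Pp)$. By \eqref{CC} and
$J_0\Delta_0\ge0$, the modulus of the first term is at most
\[
\E\big[a_j^{-1}|\partial_jB|\,\av{J_0\Delta_0}\big]
=\E\big|\av{X\sin\theta_j}\big|\le\E\big|\av{X\ee^{\ii\theta_j}}\big|.
\]
The $k_j$ are distinct, so the functions $g\mapsto\ee^{\ii g_j}$ are distinct
characters of $G$. Bessel's inequality in $L^2(G)$ gives
$\sum_j\E|\av{X\ee^{\ii\theta_j}}|^2\le\E X^2$. Hence the first term also tends to $0$.
\end{proof}

Write $k_j=(k_j^1,\dots,k_j^d)$. For $n\ge1$ and $1\le i\le d$ let
\[
\mathcal T_i(n)=\{j:\ |k_j^l|\le1/n\text{ for all }l\ne i\},\qquad
T_i(n)=\sum_{j\in\mathcal T_i(n)}\frac{a_j^2}{(1/n+|k_j^i|)^2}.
\]

\begin{lem}\label{L4}
If $\E X>0$, then $\sup_nT_i(n)<\infty$ for every $i$.
\end{lem}

\begin{proof}
We treat $i=1$; the other directions are identical. Write $k_j=(k_j^1,k_j')$. By Lemma
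\ref{L3} there are $\gamma>0$ and $j_0$ such that $|c_j|\ge\gamma$ for $j\ge j_0$. We
average over boxes whose length is geometrically distributed. Let
\[
Q=[0,n-1]^{d-1},\qquad z=\ee^{-1/n},\qquad\zeta_j=z\ee^{\ii k_j^1},\qquad
\bar D=(1-z)\sum_{l\ge0}z^lD_{[0,l]\times Q}.
\]
Then
\begin{equation}\label{zeta}
\frac1{2n}\le1-z\le|1-\zeta_j|\le\frac1n+|k_j^1|,
\end{equation}
and Lemma \ref{L1}(1) gives $|\bar D|\le4dn^{d-1}\log q$. For $y\in Q$ and $t\ge0$ put
\begin{align*}
c_{j,y}(t)&=(1-z)\sum_{l\ge0}z^l\,c_j\big([-t,l]\times(Q-y)\big),\\
\eta_y(t)&=(1-z)\sum_{l\ge0}z^l\,\eta\big([-t,l]\times(Q-y)\big).
\end{align*}
Apply \eqref{coef} with $x=(t,y)$, and replace $l$ by $l+t$. This gives
\[
\ii\,\E[\ee^{-\ii\theta_j}\bar D]=a_jS_j,\qquad
S_j:=\sum_{y\in Q}\ee^{\ii k_j'\cdot y}\sum_{t\ge0}\zeta_j^t\,c_{j,y}(t).
\]
By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_ja_j^2|S_j|^2\le(4d\log q)^2\,n^{2(d-1)}.
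\end{equation}

We bound $|S_j|$ from below. Fix $j,y$ and let $\epsilon(t)=c_{j,y}(t)-c_j$. By
\eqref{ceta},
\[
|\epsilon(t)|\le C_1\eta_y(t),\qquad
|\epsilon(t)-\epsilon(t-1)|\le C_1\big(\eta_y(t-1)-\eta_y(t)\big).
\]
For any integer $R\ge1$, summation by parts gives
\[
(1-\zeta_j)\sum_{t\ge0}\zeta_j^t\epsilon(t)
=(1-\zeta_j)\sum_{t<R}\zeta_j^t\epsilon(t)+\zeta_j^R\epsilon(R)
+\sum_{t>R}\zeta_j^t\big(\epsilon(t)-\epsilon(t-1)\big),
\]
whose modulus is at most $C_1\big(dR|1-\zeta_j|+2\eta_y(R)\big)$. The box
$[-R,l]\times(Q-y)$ contains $\Gamma_R$ unless $l<R$ or $y+[-R,R]^{d-1}\not\subset Q$.
The first case has weight $1-z^R\le R/n$, and the second concerns a fraction at most
$2(d-1)R/n$ of the points $y$. Therefore
\[
n^{1-d}\sum_{y\in Q}\eta_y(R)\le\eta(\Gamma_R)+2d^2R/n.
\]
Together with \eqref{zeta}, this shows that
\[
\Big|(1-\zeta_j)S_j-c_j\sum_{y\in Q}\ee^{\ii k_j'\cdot y}\Big|
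\le C_2n^{d-1}\big(R|1-\zeta_j|+\eta(\Gamma_R)\big),
\]
with $C_2$ independent of $j$, $n$ and $R$. Choose $R$, and then $\delta>0$, such that
$C_2(R\delta+\eta(\Gamma_R))\le2^{-d}\gamma$. If $j\in\mathcal T_1(n)$, then
$|\sum_{y\in Q}\ee^{\ii k_j'\cdot y}|\ge(n/2)^{d-1}$. Hence
\[
|S_j|\ge\frac{2^{-d}\gamma\,n^{d-1}}{|1-\zeta_j|}
\ge\frac{2^{-d}\gamma\,n^{d-1}}{1/n+|k_j^1|}
\qquad\text{if }j\in\mathcal T_1(n),\ j\ge j_0,\ |1-\zeta_j|\le\delta.
\]
By \eqref{bessel}, these indices contribute at most $(2^{d+2}d\log q)^2\gamma^{-2}$ to
$T_1(n)$. By \eqref{zeta}, the indices with $|1-\zeta_j|>\delta$ contribute at most
$\delta^{-2}\sum_ja_j^2$. Finally, $1/n+|k_j^1|\ge\max_l|k_j^l|>0$ for
$j\in\mathcal T_1(n)$, so the contribution of the indices $j<j_0$ is also bounded
uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) We first show that {\bf(IM)} forces $\E X=0$. Suppose that $\E X>0$, so that
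$T:=\sup_{i,n}T_i(n)<\infty$ by Lemma \ref{L4}. For $|t|\le\pi$,
\[
\Big|\sum_{x=1}^L\ee^{\ii tx}\Big|\le\min\Big\{L,\frac\pi{|t|}\Big\}
\le\frac{2\pi}{1/L+|t|}.
\]
Fix $i$, and consider the indices $j$ for which $|k_j^i|=\max_l|k_j^l|$. Let
$s_j=\max_{l\ne i}|k_j^l|$. Below, $C$ denotes constants depending only on $d$. The
indices with $s_j\le1/L$ contribute at most $CL^{2d-2}T_i(L)$ to $V(L)$. If $s_j>1/L$,
then
\[
\Big|\sum_{x\in\Lambda_L}\ee^{\ii k_j\cdot x}\Big|^2
\le CL^{2d-4}s_j^{-2}|k_j^i|^{-2}.
\]
So the indices with $s_j>1$ contribute at most $CL^{2d-4}\sum_ja_j^2$. Every remaining
index satisfies $2^{-m-1}<s_j\le2^{-m}$ for some $m\ge0$ with $2^m<L$. Then
$j\in\mathcal T_i(2^m)$ and $2^{-m}+|k_j^i|\le3|k_j^i|$. For a given $m$ these indices
contribute at most $CL^{2d-4}4^mT_i(2^m)$. Summing over $m$ and $i$, we get
\[
V(L)\le C\Big(T+\sum_ja_j^2\Big)L^{2d-2},
\]
which contradicts {\bf(IM)}.

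Thus $\E X=0$. Since $Bf'(w_0)>0$, we have $\Delta_0=0$ a.s., and therefore
\begin{equation}\label{nojump}
M^1_{\mu_\theta}(B(\theta))-M^0_{\mu_\theta}(B(\theta))=\av{\Delta_0}(\theta)=0
\end{equation}
for a.e.\ $\theta$. Take $\theta$ such that $J(\theta)$ has statistics $\mu_\theta$ and
\eqref{nojump} holds for all rational values of the parameters $r$ and $\beta_1$.
Suppose that $\ell_{\mu_\theta}(\beta)>0$ for some $\beta$. Choose rational $r$ and
$\beta_1$ with
\[
M^0_{\mu_\theta}(\beta)<r<M^1_{\mu_\theta}(\beta),\qquad 1/\beta_1\le\beta\le\beta_1.
\]
By Lemma \ref{L2}(1) and \eqref{B}, $B(\theta)=\beta$. This contradicts
\eqref{nojump}. So the convex function $P$ is differentiable everywhere, and hence of
class $C^1$.

(2) Here $\theta\mapsto J(\theta)$ is continuous. By Weyl's criterion, every orbit
$(\tau_x\theta)_{x\in\Z^d}$ is equidistributed in $\Theta$. So all the fields
$J(\theta)$ have the same statistics and the same pressure, and (1) applies.
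\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S3}

In this section we identify a sequence $\kappa\in(0,\infty)^\Z$ with the layered field
$K_{(x,v)}=\kappa_x$, where $(x,v)\in\Z\times\Z^{d-1}$. The quantities
\[
\Delta_x(\kappa):=\Delta_{(x,v)}(K),\qquad
\Delta^R_x(\kappa):=\Delta_{(x,v)+\Gamma_R,\,(x,v)}(K)
\]
do not depend on $v$, and $\Delta^R_x\downarrow\Delta_x$ as $R\to\infty$.

Both theorems come from deformations in which every coupling drifts continuously and
jumps at most once. By the surface bound, the effects of the drift and of the jumps on
$D_\Lambda$ must cancel, up to a bounded error per unit cross-section, for every
interval of layers and every interval of the parameter. Roth's method shows that
isolated jumps cannot cancel a continuous drift so accurately. Hence the drift has no
effect on average.

\begin{prp}\label{P}
Let $(\kappa_x(0),\dot\kappa_x(\cdot),h_x,\sigma_x)_{x\in\Z}$ be a stationary ergodic
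sequence, where $\dot\kappa_x(\cdot)$ is a jointly measurable process on $[0,1]$,
$\sigma_x\in(0,1]$, and $|\dot\kappa_x(s)|\le A$, $|h_x|\le A$ for a constant $A$.
Suppose that
\[
\kappa_x(s):=\kappa_x(0)+\int_0^s\dot\kappa_x(t)\dd t+h_x1_{\{\sigma_x\le s\}},
\qquad s\in[0,1],
\]
is bounded below by a positive constant. Then
\[
\rho(s):=\E\big[\dot\kappa_0(s)\Delta_0(\kappa(s))\big]=0
\qquad\text{for a.e. }s\in[0,1].
\]
\end{prp}

We deduce the two theorems first, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\vartheta$ be uniform on $[0,1)$, and let $\mu$ be the law of the layered field
$f(\{\alpha x_1+\vartheta\})$. A continuous local function of this field is a Riemann
integrable function of $\vartheta$. So, by Weyl's theorem, $J$ has statistics $\mu$
for every $t$. Fix $\beta>0$ and let
\[
\kappa_x(s)=\beta f(\{\alpha x+\vartheta+s\}).
\]
This has the form required in Proposition \ref{P}, with
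$\dot\kappa_x(s)=\beta f'(\{\alpha x+\vartheta+s\})$,
$\sigma_x=1-\{\alpha x+\vartheta\}$ and $h_x=\beta(f(0)-f(1))$. Since
$\{\vartheta+s\}$ is uniform, $\rho(s)$ does not depend on $s$. Therefore
$\E[f'(\vartheta)\Delta_0(\kappa(0))]=0$. As $f'>0$ a.e., we get
$\Delta_0(\kappa(0))=0$ a.s., and $\ell_\mu(\beta)=0$ by \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After an increasing change of variable we may assume that $u_n\in(0,1)$ and
$b\in[0,1]$. The functions $M^\xi(\beta,b):=M^\xi_{\mu_b}(\beta)$ are non-decreasing
in both arguments. For rational $r$ let
\[
b_r(\beta)=\inf\{b\in[0,1]:\ M^1(\beta,b)>r\},\qquad\inf\emptyset:=1.
\]
This function is non-increasing. Suppose that $\ell_{\mu_b}(\beta)>0$, and choose a
rational $r$ with $M^0(\beta,b)<r<M^1(\beta,b)$. Then $b_r(\beta)\le b$, while Lemma
\ref{L2}(1) gives $b_r(\beta')\ge b$ for all $\beta'<\beta$. So $b=b_r(\beta)$, unless
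$\beta$ is one of the countably many discontinuities of $b_r$. It is therefore enough
to show, for each $r$, that
\begin{equation}\label{curve}
\ell_{\mu_{b_r(\beta)}}(\beta)=0\qquad\text{for a.e. }\beta>0.
\end{equation}
Fix $\beta_0>0$. For each layer $x$, the function $s\mapsto J_x^{b_r(\beta_0+s)}$ is
non-increasing and takes at most two values. Let $\tilde J_x(s)$ be its
right-continuous version. The two versions differ at no more than one point. Hence,
for all but countably many $s$, they coincide a.s.\ for all $x$. Proposition \ref{P}
applies to
\[
\kappa_x(s)=(\beta_0+s)\tilde J_x(s),\qquad\dot\kappa_x(s)=\tilde J_x(s),
\]
where we take $h_x=0$ and $\sigma_x=1$ if there is no jump in $(0,1]$. By
\eqref{heat}, its conclusion is \eqref{curve} on $[\beta_0,\beta_0+1]$. As $\beta_0$
is arbitrary, the first assertion follows.

If the law of $u_0$ has no atoms, then $\E[J^b_0m^\xi_{\Gamma_R,0}(\beta J^b)]$ is
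continuous in $b$ for each $R$. By Lemma \ref{L1}(2), $U^0_{\mu_b}(\beta)$ is thus
lower semicontinuous in $b$ and $U^1_{\mu_b}(\beta)$ is upper semicontinuous. When
they agree for all $b$, their common value $P'(\beta)$ is continuous in $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Fix integers $m>a\ge1$. For $N\ge1$ let $n=2^{m-a}N$. For an interval
$I\subset[1,n]$ and $x\in I$ put
\[
F_I=n^{1-d}D_{I\times[1,n]^{d-1}},\qquad
\delta_{I,x}=\frac{\partial F_I}{\partial\kappa_x},
\]
with $F_\emptyset=0$. By Lemma \ref{L1}, $-C_0\le F_I\le0$ with $C_0=2d\log q$, and
$\Delta_x\le\delta_{I,x}\le d$. Moreover,
\begin{equation}\label{loc}
\delta_{I,x}\le\Delta^R_x+2d^2R/n\qquad\text{if }[x-R,x+R]\subset I.
\end{equation}

For $0\le j<N$ and $(y,t)\in[0,1]^2$ let $I(y)=[1,\lfloor ny\rfloor]$,
$W_j(t)=(j/N,(j+t)/N]$ and
\[
\Phi_j(y,t)=F_{I(y)}\big(\kappa((j+t)/N)\big)-F_{I(y)}\big(\kappa(j/N)\big).
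\]
Then $|\Phi_j|\le C_0$. Write $\kappa^p(s)=(1-p)\kappa(s-)+p\kappa(s)$ for
$p\in[0,1]$. The chain rule gives
\begin{equation}\label{chain}
\begin{split}
\Phi_j(y,t)={}&\sum_{x\in I(y)}\int_{W_j(t)}
\dot\kappa_x(s)\,\delta_{I(y),x}(\kappa(s))\dd s\\
&+\sum_{x\in I(y)}1_{\{\sigma_x\in W_j(t)\}}\,h_x
\int_0^1\delta_{I(y),x}(\kappa^p(\sigma_x))\dd p.
\end{split}
\end{equation}
This remains valid when several coordinates jump at the same time. We compare $\Phi_j$
with
\[
\Psi_j(y,t)=2^{m-a}\rho_j\,yt+\sum_{x\in I(y)}\varpi_x1_{\{\sigma_x\in W_j(t)\}},
\]
where
\[
\rho_j=N\int_{W_j(1)}\rho(s)\dd s,\qquad
\varpi_x=h_x\int_0^1\Delta_x(\kappa^p(\sigma_x))\dd p.
\]

\emph{Step 1.} We claim that, with $m$ and $a$ fixed,
\begin{equation}\label{approx}
\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\E\|\Phi_j-\Psi_j\|_{L^1([0,1]^2)}=0.
\end{equation}
Since $N^{-1}\sum_j|\Phi_j-\Psi_j|\le C_0+2^{m-a+1}Ad$, it suffices to prove
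convergence for fixed $(y,t)$. We pass from \eqref{chain} to $\Psi_j$ by three
replacements. For each we show that the expected absolute error, summed over $j$, is
$o(n)$. Note that the sets $W_j(t)$, $0\le j<N$, are disjoint.

First, replace $\delta_{I(y),x}$ by $\Delta_x$. By \eqref{loc} and stationarity, the
error is at most $A(n\varepsilon_R+CR)$, where $C$ depends only on $d$ and
\[
\varepsilon_R=\E\int_0^1(\Delta^R_0-\Delta_0)(\kappa(s))\dd s
+\E\int_0^1(\Delta^R_0-\Delta_0)(\kappa^p(\sigma_0))\dd p.
\]
Here $R$ is arbitrary, and $\varepsilon_R\to0$ by dominated convergence. So this error
is $o(n)$.

Second, replace $\sum_{x\in I(y)}\dot\kappa_x(s)\Delta_x(\kappa(s))$ by $ny\rho(s)$.
The error is at most
\[
\int_0^1\E\Big|\sum_{x\in I(y)}\dot\kappa_x(s)\Delta_x(\kappa(s))-ny\rho(s)\Big|\dd s.
\]
This is $o(n)$ by the $L^1$ ergodic theorem for each $s$ and dominated convergence.

Third, replace $\rho(s)$ by $\rho_j$ on $W_j(t)$. The error is at most
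$n\sum_j\int_{W_j(1)}|\rho-\rho_j|\dd s$, which is $o(n)$ because $\rho\in L^1[0,1]$.
The result of the three replacements is $\Psi_j(y,t)$, and \eqref{approx} follows.

\emph{Step 2.} For $x\in[1,n]$ with $\sigma_x\in W_j(1)$, consider the point
$(y_x,t_x)=(x/n,N\sigma_x-j)$ of the unit square. Let $\nu_j$ be the number of these
points, so that $\sum_j\nu_j=n$. With the sum running over these points,
\[
\Psi_j(y,t)=2^{m-a}\rho_j\,yt+\sum_x\varpi_x1_{\{y_x\le y\}}1_{\{t_x\le t\}}.
\]
For a dyadic interval $S\subset[0,1]$ let $\psi_S$ equal $-1$ on the left half of $S$,
$1$ on the right half and $0$ elsewhere. For a dyadic rectangle $S=S_1\times S_2$ let
$\psi_S(y,t)=\psi_{S_1}(y)\psi_{S_2}(t)$. These functions are pairwise orthogonal,
with
\[
\|\psi_S\|_2^2=|S|,\qquad\iint yt\,\psi_S(y,t)\dd y\dd t=|S|^2/16.
\]
Moreover, $\psi_S$ is orthogonal to $1_{\{y_x\le y\}}1_{\{t_x\le t\}}$ unless
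$(y_x,t_x)$ lies in the interior of $S$.

The dyadic rectangles of area $2^{-m}$ have $m+1$ shapes, and the $2^m$ rectangles of
each shape tile the square. Let $H_j$ be the sum of $\psi_S$ over those rectangles of
area $2^{-m}$ whose interior contains none of the $\nu_j$ points. There are at least
$(m+1)(2^m-\nu_j)$ of them, and
\[
\|H_j\|_2\le\sqrt{m+1},\qquad\|H_j\|_\infty\le m+1.
\]
Each of these rectangles has $\iint\Psi_j\psi_S=2^{-m-a-4}\rho_j$, whatever the
weights $\varpi_x$ are. Therefore
\[
(m+1)2^{-a-4}|\rho_j|(1-2^{-m}\nu_j)\le\Big|\iint\Psi_jH_j\Big|
\le C_0\sqrt{m+1}+(m+1)\|\Phi_j-\Psi_j\|_{L^1}.
\]
We have $|\rho_j|\le Ad$ and $N^{-1}\sum_j2^{-m}\nu_j=2^{-a}$. Average over $j$, take
expectations and let $N\to\infty$. By \eqref{approx},
\[
\int_0^1|\rho(s)|\dd s\le Ad\,2^{-a}+\frac{2^{a+4}C_0}{\sqrt{m+1}}.
\]
Letting $m\to\infty$ and then $a\to\infty$ shows that $\rho=0$ a.e.
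\end{proof}

\section{Two classes of examples}\label{S4}

We check {\bf(IM)} first for layered modulations, and then for explicit couplings that
may vary in all directions.

\subsection{Layered modulations}

The paper-folding sequence takes at $x\ge1$ the value $(-1)^{(x'-1)/2}$, where $x'$ is
the odd part of $x$. This value equals
\begin{equation}\label{PF}
\sum_{m\ge0}1_{\{2^m\mid x\}}\sin\frac{\pi x}{2^{m+1}}
=\sum_{m\ge0}\ \sum_{l=0}^{2^m-1}2^{-m}\sin\frac{2\pi(4l+1)x}{2^{m+2}}.
\end{equation}
In the next statement all frequencies are reduced modulo $2\pi$ to $(-\pi,\pi]$.

\begin{prp}\label{P41}
Let $k_j=(t_j,0,\dots,0)$. Then {\bf(IM)} holds if and only if
$\sum_ja_j^2/t_j^2=\infty$. In particular, for almost every $\theta$ the couplings
\eqref{J} have no latent heat at any temperature in the following cases:
\begin{enumerate}
\item[$(1)$] the frequencies and amplitudes are those of \eqref{PF};
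\item[$(2)$] $t_j=2\pi j\alpha$ with $\alpha$ irrational, and $a_j=j^{-s}$ with
$1/2<s\le1$.
\end{enumerate}
\end{prp}

\begin{proof}
We have
\[
\frac{V(L)}{L^{2d-2}}=\frac12\sum_ja_j^2\,\frac{\sin^2(Lt_j/2)}{\sin^2(t_j/2)}.
\]
This is bounded if $\sum_ja_j^2/t_j^2<\infty$. The Ces\`aro means of
$L\mapsto\sin^2(Lt_j/2)$ tend to $1/2$, so Fatou's lemma gives the converse. In case
(1), every term with $l=0$ has $a_j^2/t_j^2=4/\pi^2$. In case (2), Dirichlet's theorem
gives infinitely many $j$ with $|t_j|\le2\pi/j$, and for these
$a_j^2/t_j^2\ge1/(4\pi^2)$. Theorem \ref{T1}(1) now applies.
\end{proof}

\subsection{Explicit couplings in any dimension}

Let $v_1,v_2,\dots$ be any non-zero vectors in $\{-1,0,1\}^d$. For $0<s\le1$ and
$0<\lambda<\ee^s-1$, consider
\begin{equation}\label{EX}
J_x=1+\lambda\sum_{j\ge1}\ee^{-sj}\cos\big(2\pi\ee^{-j}\,v_j\cdot x\big),
\qquad x\in\Z^d.
\end{equation}

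\begin{prp}
Suppose that $s<1$, or that $s=1$ and $v_j=\mathbf e_1$ for all $j$. Then the pressure
of \eqref{EX} is continuously differentiable on $(0,\infty)$.
\end{prp}

\begin{proof}
Since $\ee$ is transcendental, the frequencies $k_j=2\pi\ee^{-j}v_j$ satisfy the
independence assumption of Theorem \ref{T1}(2). It remains to check {\bf(IM)}. For
$j\ge2$ and $L=\lfloor\ee^j/(2\pi)\rfloor$, all coordinates of $k_j$ have modulus at
most $1/L$. Hence
\[
V(L)\ge\tfrac12\ee^{-2sj}(L/2)^{2d}\ge cL^{2d-2s}
\]
with $c>0$ independent of $j$. This gives {\bf(IM)} when $s<1$. In the remaining case
$a_j^2/t_j^2=1/(4\pi^2)$ for all $j$, and Proposition \ref{P41} applies.
\end{proof}

\end{document}
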